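\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title{Irreducible free energy expansion at every temperature\\
and complete monotonicity in mean field spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barra expanded the free energy of the Sherrington--Kirkpatrick model in graphs
of overlaps, formally, to fifth order and near the critical point. We control
this expansion at all orders and all temperatures. In zero field its
truncations are alternately upper and lower bounds. Throughout the glassy phase
its coefficients grow like $k!\,(8q_{EA}/\pi^2)^k$, up to a power of $k$, so it
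diverges. Nevertheless, at every temperature and field, its Borel sum is the
exact free energy, and an explicit regrouping of the graphs converges to it.
These results come from a new property of the Parisi recursion: it is a
Bernstein function of its variances. This extends the recently proved concavity
of the recursion to derivatives of every order.
\end{abstract}

\begin{center}
\textbf{key words:} cavity field, overlap graphs, Parisi recursion,
complete monotonicity, Borel summation.
\end{center}

\section{Introduction}

The Sherrington--Kirkpatrick (SK) model \cite{SK} has $N$ spins
$\sigma_i=\pm1$, independent standard Gaussian couplings $J_{ij}$, and
partition function
\[
Z_N=\sum_\sigma\exp\Big(\frac{\beta}{\sqrt N}\sum_{i<j}J_{ij}\sigma_i\sigma_j
+h\sum_i\sigma_i\Big).
\]
We write $\E$ for expectation and study
$\alpha=\lim_N N^{-1}\E\ln Z_N$, which is $-\beta$ times the free energy
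density. Our notation is as follows.

\begin{itemize}
\item $q_{ab}=N^{-1}\sum_i\sigma^a_i\sigma^b_i$ is the overlap of two replicas,
and $\langle\cdot\rangle_N$ is the average over replicas and couplings.
\item $z$ is a standard Gaussian variable and $P_uf(x)=\E f(x+\sqrt u\,z)$.
\item For a probability measure $\mu$ on $[0,1]$ we put $m(s)=\mu([0,s])$ and
$q_*=\max\operatorname{supp}\mu$. We call $\mu$ \emph{discrete} if it has
finite support and an atom at $0$.
\item $\langle\cdot\rangle$ is the average for the overlap array of the Ruelle
cascade in which $q_{12}$ has law $\mu$.
\item The \emph{cavity function} is $\Psi_\mu(t,h)=\Phi(0,h)$, where, for
$t\ge0$,
\begin{equation}\label{pde}
\partial_s\Phi+\frac t2\big(\partial_x^2\Phi+m(s)(\partial_x\Phi)^2\big)=0,
\qquad \Phi(1,x)=\ln\cosh x .
\end{equation}
\end{itemize}

We use four known facts.

\medskip\noindent
(F1) \cite{Gu,Ta,ACh}. One has
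$|\Psi_\mu-\Psi_{\mu'}|\le\frac t2\int_0^1|m-m'|\,ds$, and
\begin{equation}\label{parisi}
\alpha=\min_\mu\Big\{\ln2+\Psi_\mu(\beta^2,h)
-\frac{\beta^2}{4}\big(1-\langle q_{12}^2\rangle\big)\Big\}.
\end{equation}
The minimizer $\mu_{\beta,h}$ is unique. Its $q_*$ is the Edwards--Anderson
parameter $q_{EA}$.

\medskip\noindent
(F2) \cite[Ch.~2]{Pa}. The law of the cascade array is exchangeable and depends
weakly continuously on $\mu$. For discrete $\mu$,
\[
\Psi_\mu(t,h)=\frac t2(1-q_*)+\E\ln\sum_\gamma w_\gamma\cosh(h+\sqrt t\,z_\gamma).
\]
Here $w_\gamma$ are the cascade weights, and $z_\gamma$ is an independent
centered Gaussian field of variance $q_*$ whose covariance is the overlap.

\medskip\noindent
(F3) \cite[Thm.~1.2]{AL}. For $h\ne0$ the overlap array under
$\langle\cdot\rangle_N$ converges in law to the cascade array of
$\mu_{\beta,h}$. For $h=0$ the limit is that array multiplied by
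$\epsilon_a\epsilon_b$, with independent fair signs $\epsilon_a$.

\medskip\noindent
(F4) \cite[Thms.~1.1, 1.2]{Lo}. For $h=0$ and $\beta>1$, the minimizer has
$q_*>0$ and $\mu_{\beta,0}(\{q_*\})>\sqrt2-1$.

\medskip
Fact (F3) serves only to identify our coefficients with thermodynamic limits.
Fact (F4) enters only in the lower bound of Theorem~\ref{main}(b).

Barra \cite{Ba} expanded $\alpha$ at $h=0$ in the overlap monomials that he
called filled. He obtained five orders, with no estimate of the remainder, and
related them to the identities of \cite{AC,GG}; see also \cite{SB}. Fact (F3)
now gives a limit to each term, but it does not say whether the series
represents the free energy. Theorem~\ref{main} settles this question. It rests
on Theorem~\ref{bern}, whose closest predecessor is the concavity of the
zero-field Parisi recursion in its variances, proved by Chen, Issa and Mourrat
\cite{CIM} and by Ho \cite{Ho}.

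\section{Cavity field: diagrams and positivity}

We first write down the expansion at every order.

\begin{definition}
A \emph{graph} $G$ on $\{1,\dots,v\}$ is a family of edge multiplicities
$n_{ab}\ge0$, $a<b$, leaving no vertex isolated. Put
\[
|G|=\sum n_{ab},\qquad G!=\prod n_{ab}!,\qquad q_G=\prod q_{ab}^{n_{ab}},
\]
and let $o(G)$ be the number of vertices of odd degree. The graph is
\emph{filled} if $o(G)=0$. For $k\ge1$ define
\begin{equation}\label{ak}
a_k=a_k(\mu,h)=\frac{\delta_{k1}}2+\sum_{v=2}^{2k}\frac{(-1)^{v-1}}{v}
\sum_{\substack{G\text{ on }\{1,\dots,v\}\\|G|=k}}
\frac{(\tanh h)^{o(G)}}{G!}\,\langle q_G\rangle ,
\end{equation}
and $A_k=(-1)^{k-1}a_k(\mu,0)$.
\end{definition}

At $h=0$ only filled graphs contribute, and these are unchanged by
$q_{ab}\to\epsilon_a\epsilon_bq_{ab}$. By (F3), $a_k(\mu_{\beta,h},h)$ is
therefore, for every $h$, the limit of (\ref{ak}) computed with
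$\langle\cdot\rangle_N$.

\medskip
Example: at $h=0$ one finds $a_1=\frac12$,
$a_2=-\frac14\langle q_{12}^2\rangle$,
$a_3=\frac13\langle q_{12}q_{23}q_{31}\rangle$ and
\[
a_4=\Big\langle-\tfrac1{48}q_{12}^4+\tfrac14q_{12}^2q_{23}^2
-\tfrac3{16}q_{12}^2q_{34}^2-\tfrac34q_{12}q_{23}q_{34}q_{41}\Big\rangle .
\]
The Aizenman--Contucci identity
$\langle q_{12}^4-4q_{12}^2q_{23}^2+3q_{12}^2q_{34}^2\rangle=0$ removes the
first term and leaves the coefficients $\frac16,-\frac18,-\frac34$ of
\cite{Ba}. Such substitutions do not change the value of $a_k$.

\medskip
The next proposition is the usual cumulant computation, included for
completeness.

\begin{proposition}\label{taylor}
For discrete $\mu$ and every $n$, as $t\downarrow0$,
\[
\Psi_\mu(t,h)=\ln\cosh h+\sum_{k=1}^na_kt^k+O(t^{n+1}).
\]
\end{proposition}

\begin{proof}
By (F2), $\Psi_\mu=\ln\cosh h+t/2+\E\ln W$, where
\[
W=e^{-tq_*/2}\sum_\gamma w_\gamma\,\frac{\cosh(h+\sqrt t\,z_\gamma)}{\cosh h}.
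\]
Let $\epsilon_a$ be independent signs of mean $\tanh h$. Gaussian integration
gives
\[
\E W^v=\Big\langle\E_\epsilon\exp\Big(t\sum_{a<b\le v}
\epsilon_a\epsilon_bq_{ab}\Big)\Big\rangle .
\]
Expanding the exponential yields the sum of
$t^{|G|}(\tanh h)^{o(G)}\langle q_G\rangle/G!$ over all families $(n_{ab})$,
isolated vertices allowed. By inclusion--exclusion, $\E(W-1)^v$ is the same sum
without isolated vertices. In particular it is $O(t^{v/2})$. Since
$W\ge e^{-t/2}/\cosh h$,
\[
\Big|\ln W-\sum_{v=1}^{2n+1}\frac{(-1)^{v-1}}v(W-1)^v\Big|
\le e^{t/2}\cosh h\;(W-1)^{2n+2}.
\]
Taking expectations finishes the proof.
\end{proof}

The graphs in (\ref{ak}) carry both signs. To control their sum we turn to the
recursion that solves (\ref{pde}). Given $0<m_1\le\dots\le m_r\le1$ and
$\bt=(t_1,\dots,t_r)\in[0,\infty)^r$, let
\begin{equation}\label{rec}
X_r=\ln\cosh x,\qquad X_{j-1}=\frac1{m_j}\ln P_{t_j}e^{m_jX_j}.
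\end{equation}
The functions $X_j\ge0$ are smooth in $(\bt,x)$ up to the boundary. This follows
by induction from $\partial_uP_uf=\frac12P_uf''$, because all derivatives grow
at most exponentially in $x$, locally uniformly in $\bt$.

\begin{definition}
The cone $\C$ consists of the functions
\[
f(\bt,x)=\int e^{-\lambda\cdot\bt}\cos(\kappa x)\,\rho(d\lambda,d\kappa),
\]
with $\rho$ a finite positive measure on $[0,\infty)^r\times\R$.
\end{definition}

Every $f\in\C$ satisfies $|f|\le f(0,0)$. The cone is closed under the following
operations:
\begin{itemize}
\item products (take the measures even in $\kappa$ and convolve them);
\item series with nonnegative coefficients that converge at the origin;
\item multiplication by $e^{-ct_j}$ with $c\ge0$;
\item $P_{t_j}$, which shifts $\lambda_j$ by $\kappa^2/2$.
\end{itemize}
We also recall the classical formula (see \cite{PY})
\begin{equation}\label{levy}
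\ln\cosh x=\int_0^\infty(1-\cos\kappa x)\,
\frac{d\kappa}{\kappa\sinh(\pi\kappa/2)} .
\end{equation}
It shows that, for $c\ge0$, $(\cosh x)^{-c}$ is the characteristic function of a
symmetric law $\nu_c$, and so belongs to $\C$. Positive powers of $\cosh$ are
handled by a lemma.

\begin{lemma}\label{g}
For $0<\theta\le1$ the function
$g_\theta(x)=2\cosh(\theta x)-(2\cosh x)^\theta$ lies in $\C$, and
\[
g_\theta(x)=2^\theta\theta(1-\theta)\int
\frac{\cos\kappa x}{\theta^2+\kappa^2}\,\nu_{2-\theta}(d\kappa).
\]
\end{lemma}

\begin{proof}
Both sides are bounded on $\R$ and solve
$\theta^2g-g''=2^\theta\theta(1-\theta)(\cosh x)^{\theta-2}$. The homogeneous
equation has no nonzero bounded solution.
\end{proof}

\begin{theorem}\label{bern}
For each $j$ there is a positive measure $\Pi_j$ on $[0,\infty)^r\times\R$ such
that
\begin{equation}\label{LK}
X_j(\bt,x)=\frac12\sum_{i>j}m_it_i
+\int\big(1-e^{-\lambda\cdot\bt}\cos\kappa x\big)\,\Pi_j(d\lambda,d\kappa).
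\end{equation}
In particular $X_0(\bt,0)$ is a Bernstein function of $\bt$: each of its partial
derivatives of order $n\ge1$, multiplied by $(-1)^{n-1}$, is nonnegative.
\end{theorem}

Since $1-e^{-\lambda\cdot\bt}$ is concave in $\bt$, this contains the concavity
theorem of \cite{CIM,Ho}.

\begin{proof}
Put $c_m=2\cosh(mx)$ and $U_j=X_j+\ln2-\frac12\sum_{i>j}m_it_i$. For $0<m\le1$,
call $(j,m)$ \emph{good} if
\[
p:=c_m-e^{mU_j}\in\C .
\]
At $\bt=0$ we have $U_j=\ln(2\cosh x)$. For a good pair this gives
\begin{equation}\label{p0}
p(0,x)=g_m(x),\qquad |p|\le p_0:=2-2^m<1 .
\end{equation}
The pair $(r,1)$ is good, with $p=0$. Two operations preserve goodness.

\emph{Lowering the exponent.} Let $(j,m)$ be good and $m'=\vartheta m$ with
$0<\vartheta\le1$. Write $1-(1-u)^\vartheta=\sum_{n\ge1}d_nu^n$, where
$d_n\ge0$. We have $e^{m'U_j}=c_m^\vartheta(1-p/c_m)^\vartheta$ and
$c_m^\vartheta=c_{m'}-g_\vartheta(mx)$. Hence
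\begin{equation}\label{lower}
c_{m'}-e^{m'U_j}=g_\vartheta(mx)+\sum_{n\ge1}d_n\,p^n\,c_m^{\vartheta-n}.
\end{equation}
Every exponent $\vartheta-n$ is nonpositive, and the series converges at the
origin by (\ref{p0}). With Lemma~\ref{g}, the right side lies in $\C$. So
$(j,m')$ is good.

\emph{Averaging.} Let $(j,m)$ be good with $m=m_j$. By (\ref{rec}),
$e^{mU_{j-1}}=e^{-m^2t_j/2}P_{t_j}e^{mU_j}$. Also
$P_{t_j}c_m=e^{m^2t_j/2}c_m$. Therefore
\begin{equation}\label{aver}
c_m-e^{mU_{j-1}}=e^{-m^2t_j/2}P_{t_j}p\in\C ,
\end{equation}
and $(j-1,m_j)$ is good.

Alternating the two operations, we pass through the good pairs
\[
(r,1),\ (r,m_r),\ (r-1,m_r),\ (r-1,m_{r-1}),\ \dots,\ (0,m_1).
\]
For any of them, $U_j=\frac1m\ln c_m-f$ with
$f=\frac1m\sum_{n\ge1}\frac1n(p/c_m)^n\in\C$. Subtracting the value at the
origin gives
\begin{equation}\label{log}
X_j=\frac12\sum_{i>j}m_it_i+\frac1m\ln\cosh(mx)+f(0,0)-f(\bt,x).
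\end{equation}
By (\ref{levy}) this is (\ref{LK}). The signs of the derivatives follow by
differentiating under the integral.
\end{proof}

\section{Free Energy and the Summation of the Graphs}

We now estimate the coefficients. Define the tangent and secant numbers by
\[
-\ln\cos y=\sum_{k\ge1}T_k\frac{y^{2k}}{(2k)!},\qquad
\sec y=\sum_{k\ge0}S_k\frac{y^{2k}}{(2k)!}.
\]

\begin{proposition}\label{size}
For discrete $\mu$, $k\ge2$ and $0<s\le1$,
\begin{equation}\label{two}
\tfrac12(S_{k-1}-1)\,s^k\mu([s,1])\ \le\ 2^kk!\,A_k\ \le\ T_k\,q_*^k .
\end{equation}
\end{proposition}

\begin{proof}
Take a partition $0=s_0<\dots<s_r=1$ containing the atoms of $\mu$. Put
$m_j=m(s_{j-1})$, $\delta_j=s_j-s_{j-1}$ and $t_j=t\delta_j$. The Cole--Hopf
transformation gives $\Phi(s_j,\cdot)=X_j$. Any point may be added to the
partition, so Theorem~\ref{bern} applies to $\Phi(s,\cdot)$ for every $s$.

For a smooth function $f(t,x)$, even in $x$, let $\hat f(\tau,y)$ be its formal
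Taylor series at the origin with $t=-\tau$ and $x=iy$. Write $\preceq$ for the
coefficientwise order. If $f\in\C$ is smooth, its measure has moments of all
orders, and $\hat f$ is the termwise expansion of
$\int e^{\tau\lambda}\cosh(\kappa y)\,d\rho$. Thus $\hat f\succeq0$, and
$P_{t\delta}$ acts on $\hat f$ as $e^{\delta\tau\partial_y^2/2}$. For a series
in $\C$ the coefficients add, by monotone convergence.

Put $\phi(s)=-\hat\Phi(s,\cdot)=\sum_k\phi_k(s,y)\tau^k$. Formula (\ref{log})
shows that $\phi\succeq0$. Proposition~\ref{taylor} shows that
$A_k=\phi_k(0,0)$.

\emph{Upper bound.} On each interval of the partition, (\ref{pde}) becomes
\[
-\partial_s\phi=\frac\tau2\big(\partial_y^2\phi-m(s)(\partial_y\phi)^2\big)
\preceq\frac\tau2\,\partial_y^2\phi .
\]
Moreover $\phi_0=-\ln\cos y$ for all $s$, and
$\phi(q_*)=-\ln\cos y+\tau(1-q_*)/2$. Integrating in $s$ and using induction on
$k\ge1$, we get for $s\le q_*$
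\[
\phi_k(s,y)\preceq\frac{1-q_*}{2}\,\delta_{k1}
+\frac{(q_*-s)^k}{2^kk!}\,\partial_y^{2k}(-\ln\cos y).
\]
Setting $s=y=0$ gives the upper bound.

\emph{Lower bound.} To each good pair in the proof of Theorem~\ref{bern} attach
the series
\[
R=\frac{\hat p-p_0}{m2^m}\succeq0 .
\]
We will use $\hat p^{\,n}\succeq p_0^n+np_0^{n-1}(\hat p-p_0)$, and
$\widehat{c_m^{-c}}\succeq2^{-c}$ for $c\ge0$.

In (\ref{lower}), the nonconstant part of the Taylor series of the right side
dominates $\hat p-p_0$ multiplied by
\[
\sum_{n\ge1}nd_np_0^{n-1}2^{\vartheta-n}
=\vartheta(2-p_0)^{\vartheta-1}=\frac{m'2^{m'}}{m2^m}.
\]
So lowering the exponent does not decrease $R$. By (\ref{aver}), averaging
replaces $R$ by a series that dominates $e^{\delta_j\tau\partial_y^2/2}R$. At
the last pair $(0,m_1)$, formula (\ref{log}) gives
\[
\phi(0)\succeq\frac1m\sum_{n\ge1}p_0^{n-1}2^{-n}\,(\hat p-p_0)
=\frac{\hat p-p_0}{m(2-p_0)}=R .
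\]

Now choose the partition so that $s=s_j$, and put $\theta=m_j=\mu([0,s))$. At
the pair $(j,\theta)$, keeping only the terms free of $\tau$ and using
(\ref{p0}), we have $R\succeq(\hat g_\theta-g_\theta(0))/(\theta2^\theta)$. The
remaining averaging steps have total length $s$. Hence
\[
\phi(0)\succeq e^{s\tau\partial_y^2/2}\,
\frac{\hat g_\theta-g_\theta(0)}{\theta2^\theta}.
\]
Reading off the coefficient of $\tau^ky^0$ with Lemma~\ref{g}, we obtain
\[
2^kk!\,A_k\ge s^k(1-\theta)\int
\frac{\kappa^{2k}}{\theta^2+\kappa^2}\,\nu_{2-\theta}(d\kappa).
\]
The integrand is at least $\frac12(\kappa^{2k-2}-1)$. Also
$\int\kappa^{2k-2}d\nu_{2-\theta}\ge S_{k-1}$, because
$(\sec y)^{2-\theta}\succeq\sec y$. Since $1-\theta=\mu([s,1])$, this is the
lower bound.
\end{proof}

The bounds do not depend on the number of levels. This lets us pass to full
replica symmetry breaking.

\begin{theorem}\label{rep}
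For every probability measure $\mu$ on $[0,1]$ there is a pair of random
variables $\Lambda\ge0$, $K\in\R$ such that, for all $t\ge0$, $h\in\R$ and
$k\ge1$,
\begin{align}
\Psi_\mu(t,h)&=\ln\cosh h
+\frac12\,\E\Big[\frac{1-e^{-t\Lambda}}{\Lambda}\cos Kh\Big],\label{psi}\\
a_k(\mu,h)&=\frac{(-1)^{k-1}}{2\,k!}\,\E\big[\Lambda^{k-1}\cos Kh\big].
\label{mom}
\end{align}
Quotients at $\Lambda=0$ are defined by continuity. The bounds (\ref{two}) hold
for $\mu$.
\end{theorem}

\begin{proof}
Let $\mu$ be discrete. Substituting $t_j=t\delta_j$ in (\ref{log}) gives
\[
\Psi_\mu(t,h)-\ln\cosh h
=ct+\int(1-e^{-t\lambda})\cos(\kappa h)\,\Pi(d\lambda,d\kappa),
\]
with $c\ge0$ and $\Pi$ a finite positive measure on $[0,\infty)\times\R$. The
measure $2(c\,\delta_{(0,0)}+\lambda\Pi)$ has mass $2\partial_t\Psi_\mu(0,0)=1$.
Take it as the law of $(\Lambda,K)$. This gives (\ref{psi}). Smoothness at $t=0$
makes all moments of $\Lambda$ finite, and comparison with
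Proposition~\ref{taylor} gives (\ref{mom}). For $k=1$ we get
$\E\cos Kh=1-\langle q_{12}\rangle\tanh^2h$, whence $\E K^2\le2$.

For general $\mu$ we may assume $q_*>0$. Round $\mu$ upward to the grid
$\{jq_*/n:0\le j\le n\}$, multiply the result by $1-1/n$, and add $\delta_0/n$.
The resulting discrete measures $\mu_n$ converge weakly to $\mu$. They have the
same $q_*$, and $\mu_n([s,1])\ge(1-1/n)\mu([s,1])$.

By (F1) and (F2), the left sides of (\ref{psi}) and (\ref{mom}) converge, and so
(\ref{two}) passes to the limit. By (\ref{two}), every moment of $\Lambda_n$ is
bounded in $n$. Since also $\E K_n^2\le2$, a subsequence of $(\Lambda_n,K_n)$
converges in law. Along it the right sides converge, by uniform integrability.
\end{proof}

We can now state the main result. Regroup the coefficients through the identity
of formal power series
\begin{equation}\label{bn}
\sum_{n\ge1}b_n\zeta^{2n}
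=\sum_{k\ge1}\frac{a_k}{(2k-1)!!}\,(2\operatorname{artanh}\zeta)^{2k}.
\end{equation}
Thus $b_1=4a_1$, $b_2=\frac83a_1+\frac{16}3a_2$, and in general $b_n$ involves
only graphs with at most $n$ edges.

\begin{theorem}\label{main}
Let $\beta>0$, $h\in\R$ and $\mu=\mu_{\beta,h}$. For $n\ge0$ put
\[
\alpha_n=\ln(2\cosh h)-\frac{\beta^2}4\big(1-\langle q_{12}^2\rangle\big)
+\sum_{k=1}^na_k\beta^{2k}.
\]

\noindent(a) \emph{Truncation.} For every $n$,
$|\alpha-\alpha_n|\le A_{n+1}\beta^{2n+2}$. If $h=0$, then
\[
\alpha_{2n}\le\alpha\le\alpha_{2n+1}.
\]

\noindent(b) \emph{Large orders.} For $k\ge2$,
\[
A_k\le k^{-3/2}\,k!\,(8q_*/\pi^2)^k .
\]
If $\varepsilon=8\beta^2q_*/\pi^2\in(0,\frac12]$ and
$n=\lfloor1/\varepsilon\rfloor-1$, then
$|\alpha-\alpha_n|\le4e^{-1/\varepsilon}$.
If $h=0$ and $\beta>1$, then for $k\ge3$
\[
|a_k|=A_k\ge c\,k^{-5/2}\,k!\,(8q_*/\pi^2)^k ,
\]
with an absolute constant $c>0$. In that case the series diverges.

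\medskip
\noindent(c) \emph{Borel sum.} The series $B(u)=\sum_{k\ge1}a_ku^k/k!$ converges
for $|u|<\pi^2/(8q_*)$ and continues analytically to a neighbourhood of
$[0,\infty)$. Moreover
\[
\alpha=\alpha_0+\int_0^\infty e^{-u}B(\beta^2u)\,du .
\]

\noindent(d) \emph{Convergent expansion.}
\[
\alpha=\alpha_0+\sum_{n\ge1}b_n\,\E\tanh^{2n}(\beta z/2).
\]
This series converges absolutely. Its terms decay faster than any power of $n$,
uniformly in $h$ and in bounded $\beta$.
\end{theorem}

\begin{proof}
Put $t=\beta^2$. By (\ref{parisi}),
$\alpha-\alpha_0=\Psi_\mu(t,h)-\ln\cosh h$.

(a) By Theorem~\ref{rep},
\[
\alpha-\alpha_n=-\frac12\,\E\Big[\frac{\cos Kh}{\Lambda}
\Big(e^{-t\Lambda}-\sum_{k=0}^n\frac{(-t\Lambda)^k}{k!}\Big)\Big].
\]
The inner bracket has sign $(-1)^{n+1}$ and modulus at most
$(t\Lambda)^{n+1}/(n+1)!$. Now apply (\ref{mom}) at $h=0$.

(b) The partial fraction expansions of $\tan$ and $\sec$ give
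\[
T_k=2(2k-1)!\Big(\frac2\pi\Big)^{2k}\sum_{j\text{ odd}}j^{-2k},
\qquad S_k\sim2(2k)!\Big(\frac2\pi\Big)^{2k+1}.
\]
The sum over $j$ is at most $\pi^2/8$, and $\binom{2k}k\le4^k/\sqrt{\pi k}$.
The upper bound follows from (\ref{two}), since $\pi^2/(8\sqrt\pi)<1$.

For $k=\lfloor1/\varepsilon\rfloor\ge2$, the inequality
$k!\le e\sqrt k\,(k/e)^k$ gives
$A_kt^k\le(e/k)e^{-k}\le4e^{-1/\varepsilon}$. Part (a) then gives the error
estimate.

For the lower bound take $s=q_*$ in (\ref{two}). Then use (F4), Stirling's
formula, and the fact that $S_{k-1}\ge5$ for $k\ge3$.

(c) Define the even function
\[
F(x)=\frac12\,\E\Big[\frac{1-\cos(\sqrt{2\Lambda}\,x)}{\Lambda}\cos Kh\Big].
\]
On the real line $|F(x)|\le x^2/2$. By (\ref{psi}) and Fubini's theorem,
\begin{equation}\label{gauss}
\alpha-\alpha_0=\E F(\beta z).
\end{equation}
By (\ref{mom}) and (\ref{two}), $2^k\E\Lambda^k\le T_{k+1}q_*^k$ for all
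$k\ge0$. Hence
\[
\E\cosh(\sqrt{2\Lambda}\,y)
\le\sum_{k\ge0}T_{k+1}\frac{(q_*y^2)^k}{(2k)!}=\sec^2(\sqrt{q_*}\,y),
\qquad |y|<\frac{\pi}{2\sqrt{q_*}} .
\]
So $F$ is analytic in the strip $|\operatorname{Im}x|<\pi/(2\sqrt{q_*})$, where
\begin{equation}\label{strip}
|F''(x)|\le\sec^2(\sqrt{q_*}\operatorname{Im}x).
\end{equation}
By (\ref{mom}), its Taylor series is $\sum_ka_kx^{2k}/(2k-1)!!$. Integrating
this series term by term, we find for $|u|<\pi^2/(8q_*)$
\[
B(u)=\frac1{2\pi}\int_0^{2\pi}F(\sqrt{2u}\cos\varphi)\,d\varphi .
\]
As $F$ is even, the right side is analytic in the region
$|\operatorname{Im}\sqrt{2u}|<\pi/(2\sqrt{q_*})$, which contains $[0,\infty)$.
If $u$ is standard exponential and $\varphi$ is independent and uniform, then
$\sqrt{2u}\cos\varphi$ is standard Gaussian. Thus (\ref{gauss}) is the claimed
formula.

(d) We use a conformal map, a standard device in Borel resummation \cite{LZ}.
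The map $x=2\operatorname{artanh}\zeta$ sends the unit disc onto the strip
$|\operatorname{Im}x|<\pi/2$. Since $q_*\le1$, the series
$F(x)=\sum_nb_n\zeta^{2n}$ converges in the disc. On the circle
$|\zeta|=1-1/(2n)$,
\[
|x|\le\ln(4n),\qquad
\cos(\operatorname{Im}x)=\frac{1-|\zeta|^2}{|1-\zeta^2|}\ge\frac1{4n}.
\]
From (\ref{strip}) and $F(0)=F'(0)=0$ we get
$|F(x)|\le\frac12|x|^2\sec^2(\operatorname{Im}x)$. Cauchy's estimate then gives
\[
|b_n|\le32\,n^2\ln^2(4n).
\]
For real $x$ one has $\tanh(|x|/2)\le1-e^{-|x|}$. Splitting the expectation at
$\beta|z|=\frac12\ln n$ yields
\[
\E\tanh^{2n}(\beta z/2)\le2e^{-(\ln n)^2/(8\beta^2)}+e^{-2\sqrt n}.
\]
These two bounds prove the stated decay. They also justify inserting
$F(\beta z)=\sum_nb_n\tanh^{2n}(\beta z/2)$ in (\ref{gauss}) and averaging term
by term.
\end{proof}

\section{Overlap Inequality Generator}

The identities of \cite{AC} relate graphs with the same number of edges.
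Theorem~\ref{rep} adds inequalities that link different orders. Let $h=0$ and
$M_n=2(n+1)!\,A_{n+1}$ for $n\ge0$.

\begin{proposition}
For every $\mu$, and hence for the limiting SK overlaps at every temperature,
the matrices $(M_{i+j})_{i,j\ge0}$ and $(M_{i+j+1})_{i,j\ge0}$ are positive
semidefinite.
\end{proposition}

\begin{proof}
By (\ref{mom}), $M_n=\E\Lambda^n$. The two quadratic forms are therefore
$\E\,Q(\Lambda)^2$ and $\E\,\Lambda Q(\Lambda)^2$, for real polynomials $Q$.
\end{proof}

Example: $M_1^2\le M_0M_2$ and $M_2^2\le M_1M_3$ read, after use of the
Aizenman--Contucci identity,
\begin{align*}
\langle q_{12}^2\rangle^2&\le4\langle q_{12}q_{23}q_{31}\rangle,\\
8\langle q_{12}q_{23}q_{31}\rangle^2&\le\langle q_{12}^2\rangle\,
\langle18\,q_{12}q_{23}q_{34}q_{41}+3q_{12}^2q_{34}^2-4q_{12}^2q_{23}^2\rangle .
\end{align*}

The hierarchy does not follow from positivity and ultrametricity of the overlaps
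alone. Take $L$ orthonormal states of equal weight, and define $M_n$ by the same
graph sums. A graph with $v$ vertices and $\ell$ components has average
$L^{\ell-v}$. Among filled graphs, $v-\ell=1$ occurs only for a single edge of
even multiplicity. Hence $M_3=L^{-1}+O(L^{-2})$, while $M_2$ and $M_4$ are
$O(L^{-2})$. The inequality $M_3^2\le M_2M_4$ then fails for large $L$.

\section{Conclusion and Outlook}

The irreducible expansion determines the SK free energy at every temperature and
field. In zero field it brackets the free energy at each order, and its rate of
divergence determines the Edwards--Anderson parameter. Theorems~\ref{bern} and
\ref{rep} do not use the optimality of $\mu$, so they hold for every trial order
parameter.

We have not determined the exact power of $k$ in Theorem~\ref{main}(b), which
our bounds place between $-5/2$ and $-3/2$. For $h\ne0$ we have only upper
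bounds on the coefficients. Finally, the graph averages are evaluated at the
temperature under study. Expanding them in turn around $\beta=1$ leads to a
different series, studied in \cite{CR}, about which we make no claim.

\end{document}
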